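\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\gI}{\mathcal{I}_{g}}
\newcommand{\Lct}{\Lambda_{ct}}
\newcommand{\DN}{\mathcal{D}_{\mathcal{N}}}
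\newcommand{\thick}{\mathrm{thick}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\sm}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\st}{\;|\;}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Thick subcategories of rational torus-equivariant spectra]{Thick
subcategories of finite rational torus-equivariant spectra: classification
and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a torus $G$, geometric isotropy classifies the thick tensor ideals of
finite rational $G$-spectra. We determine how far the ideal hypothesis can be
weakened. We classify the thick subcategories closed under smash product with
orbits of dimension at least two. For the circle group these are all the thick
subcategories.

This is optimal. If closure is required only for a family of orbits omitting
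one of dimension at least two, then it is undecidable whether one
representation sphere is built from finitely many others.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Context}
Let $G$ be a torus and let $\mcD$ be the homotopy category of finite rational
$G$-spectra. Greenlees \cite[Theorem 1.1]{spctq} proved that the thick tensor
ideal generated by an object $X$ of $\mcD$ depends only on its geometric
isotropy
$$\gI(X)=\{K\st \Phi^KX\not\simeq_1 0\}.$$
He then extended this to all compact Lie groups \cite{spcG}. Integrally, the
thick tensor ideals were classified for abelian compact Lie groups by Barthel,
Greenlees and Hausmann \cite{BGH}, and recently for all finite groups
\cite{BHLM, OAI}.

All these theorems concern ideals. Much less is known about which spectra can
be built from $X$ by cofibre sequences and retracts alone. The closest result we
know is in \cite[Section 8]{spctq}, which studies the thick subcategory
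generated by a single sphere among semifree spectra for the circle group, and
leaves the classification open even in that setting.

A thick subcategory is an ideal when it is closed under smash product with
every orbit, so there is a natural scale of weaker hypotheses. If $\cF$ is a
family of subgroups (closed under passage to subgroups, and possibly empty), we
call a thick subcategory $\cC\subseteq\mcD$ an {\em $\cF$-ideal} if
$G/L_+\sm X\in\cC$ whenever $X\in \cC$ and $L\in\cF$. The family of all
subgroups gives the tensor ideals, and the empty family gives all thick
subcategories. We find exactly where on this scale an effective
classification exists.

\subsection{Overview}
Write $\cK$ for the set of subgroups of codimension $1$, and $\cN$ for the
family of subgroups of codimension at least $2$. The new invariants are pieces
of linear algebra.

\begin{defn}\label{defn:filtered}
Let $\cJ\subseteq \cK$. A {\em $\cJ$-filtered space} is a finite dimensional
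graded rational vector space $V=\bigoplus_iV_i$ together with, for each
$K\in\cJ$, a decreasing filtration $F_K^i$ by subspaces, not necessarily
graded. We require that $F^i_K=V$ for $i\ll0$, that $F_K^i=0$ for $i\gg0$, and
that for all but finitely many $K$ the filtration is the standard one,
$F_K^i=\bigoplus_{j\geq i}V_j$. A {\em map} of degree $n$ is a linear map
sending $V_i$ to $V'_{i+n}$ and $F^i_K$ to $F'^{\,i+n}_K$.

A {\em brick} is a non-zero filtered space whose non-zero self-maps are all
invertible. A {\em semibrick} is a set of bricks, taken up to isomorphisms of
any degree, with no non-zero maps between distinct members.
\end{defn}

\begin{thm}\label{thm:main}
Let $G$ be a non-trivial torus.

(i) If $\cC$ is an $\cN$-ideal and $G\not\in\gI(\cC)$ then
$\cC=\{Y\st \gI(Y)\subseteq\gI(\cC)\}$.

(ii) The remaining $\cN$-ideals correspond bijectively to pairs $(\cS,\fB)$,
where $\cS$ is a subset of $\cK$ and $\fB$ is a non-empty semibrick of
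$(\cK\setminus\cS)$-filtered spaces. Among them, only the one with $\cS=\cK$ is
a tensor ideal.

(iii) Each finite spectrum $X$ has a finite set $\cS(X)\subseteq \cK$ and a
finite semibrick $\fB(X)$, computable by linear algebra from the Borel
cohomology of its fixed points, such that $X$ and $Y$ generate the same
$\cN$-ideal if and only if
$$\gI(X)=\gI(Y),\qquad \cS(X)=\cS(Y),\qquad \fB(X)=\fB(Y).$$
\end{thm}

Every tensor ideal is an $\cN$-ideal, so this contains the classification of
\cite{spctq} for every torus. When $G$ is the circle, $\cN$ is empty, and the
theorem classifies {\em all} thick subcategories. It also covers
$\cF$-ideals for every family $\cF\supseteq\cN$ (Remark \ref{rem:families}).

One would like the same for smaller families, and above all for the empty
family in higher rank. Our second theorem shows that this is impossible, even
for the simplest generators. A representation is given as a finite list of
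characters.

\begin{thm}\label{thm:undec}
Let $G$ be a torus and $\cF$ a family not containing $\cN$. No algorithm
decides, given complex representations $W_0,\ldots,W_n$ of $G$, whether
$S^{W_0}$ lies in the $\cF$-ideal generated by $S^{W_1},\ldots,S^{W_n}$. This
remains true if all the $W_i$ are required to have dimension $5$.
\end{thm}

For $\cF\supseteq\cN$ the same question is answered by a short combinatorial
rule (Proposition \ref{prop:spheres}). In particular, the relation
$S^{W_0}\in\thick(S^{W_1},\ldots,S^{W_n})$ is decidable if and only if the
torus has rank at most $1$.

Isotropy does still detect the ideals inside an arbitrary thick subcategory. The
following sharpening of the theorem of \cite{spctq} has no closure hypothesis at
all. Maximality refers to the cotoral order.

\begin{thm}\label{thm:top}
Let $G$ be a torus, $\cC\subseteq \mcD$ a thick subcategory and $Y$ a finite
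spectrum. If each $K\in\gI(Y)$ is maximal in $\gI(X)$ for some $X\in\cC$
(depending on $K$), then $Y\in\cC$.
\end{thm}

Theorem \ref{thm:top} reduces Theorem \ref{thm:main} to the quotient of $\mcD$
by the spectra with isotropy in $\cN$. This quotient behaves like the derived
category of a curve, and we analyse it by a method that is familiar there.
Thick subcategories correspond to wide subcategories, as in Br\"uning's theorem
\cite{Bruning}. In the absence of torsion these are generated by orthogonal
bricks, as in the work of Ringel \cite{Ringel} and Elagin--Lunts \cite{EL}.

For Theorem \ref{thm:undec} we use subgroups of $T\times T$ to name the points
and lines of a configuration. Killing suitable spheres imposes the incidence
relations, and Bredon cohomology shows that every linear realization of the
configuration survives. The word problem is then encoded by the constructions of
von Staudt and Dowling \cite{Dowling}, in the manner used for matroids by
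K\"uhne, Pendavingh and Yashfe \cite{KPY, KY}.

Two limitations should be noted. The bricks themselves form a wild problem
(Subsection \ref{subsec:wild}), so Theorem \ref{thm:main} gives complete
computable invariants and not a list of normal forms. Also, although
undecidability extends to every compact Lie group of rank at least $2$
(Section \ref{sec:beyond}), our classification is only for tori.

\subsection{Models}
Our abelian category is the finitely generated, codimension one part of
Greenlees's standard model; see \cite{s1q} for the circle and \cite{dimone} for
other one dimensional cases. We need only that objects and maps can be realized.
We prove this directly, so no Quillen equivalence is used.

\subsection{Contents}
Section \ref{sec:basic} collects facts about basic cells, and Section
\ref{sec:top} proves Theorem \ref{thm:top}. Section \ref{sec:model} sets up the
abelian model, Section \ref{sec:bricks} proves Theorem \ref{thm:main}, and
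Section \ref{sec:examples} gives examples. We then turn to the negative result.
Section \ref{sec:config} encodes the word problem in configurations, Section
\ref{sec:undec} proves Theorem \ref{thm:undec}, and Section \ref{sec:beyond}
treats other groups.

\subsection{Notation}
We write $L\leq K$, and call $L$ {\em cotoral} in $K$, if $L$ is a normal
subgroup of $K$ with $K/L$ a torus. The set of such $L$ is $\Lct(K)$. For a
subcategory $\cC$ we put $\gI(\cC)=\bigcup_{X\in\cC}\gI(X)$. The circle group is
$T$, its standard character is $z$, and $\mu_n$ is its subgroup of order $n$.
The family of proper subgroups is $\cP$, and $DX$ is the dual of $X$. We write
$\thick(\cdot)$ and $\loc(\cdot)$ for the thick and localizing subcategories
generated by a collection of objects, with no smash products allowed.

\subsection{Conventions}
Spectra are rational, subgroups are closed, and `finite' means small. The
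symbol $\simeq_1$ denotes non-equivariant equivalence. Unless otherwise stated,
$G$ is a torus.

We use the following standard facts freely. A spectrum with empty geometric
isotropy is contractible. The geometric isotropy of a finite spectrum is closed
under passage to cotoral subgroups \cite[Proposition 2.3]{spctq}. If
$\cC\subseteq\mcD$ is thick, then the finite objects of $\loc(\cC)$ are those of
$\cC$, and $\mcD/\cC$ embeds fully faithfully in the corresponding localization
of $G$-spectra \cite{Neeman}.

\section{Basic cells}\label{sec:basic}
The material of this section is essentially that of \cite[Section 3]{spctq}.
We give short proofs of the statements in the form we need.

The rational Burnside ring of an abelian compact Lie group $K$ is the ring of
$\Q$-valued functions on its finite set of subgroups of finite index \cite{tD}.
Let $e_K$ be the characteristic function of $K$ itself. Then $\Phi^Le_K$ is $1$
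if $L\leq K$ and $0$ otherwise. If $K$ is a subgroup of a compact Lie group
$\Gamma$, the {\em basic cell} $\sigma_K=\Gamma_+\sm_Ke_KS^0$ is a retract of
$\Gamma/K_+$, and every subgroup in its geometric isotropy is conjugate to a
cotoral subgroup of $K$. For $\Gamma=G$ a torus, $\gI(\sigma_K)=\Lct(K)$ and
$\Phi^K\sigma_K\simeq G/K_+$.

\begin{lemma}\label{lem:basicmaps}
Let $K$ be an abelian subgroup of $\Gamma$, and consider the map
$$[\sigma_K,Y]^\Gamma_*=e_K\pi_*^K(Y)\lra\pi_*(\Phi^KY).$$

(a) It is an isomorphism if $\gI(Y)$ contains no proper cotoral subgroup of $K$.

(b) It is an isomorphism in degree $0$ if $Y$ is a retract of a suspension
spectrum.
\end{lemma}

\begin{proof}
In (a) the $K$-spectrum $e_KY$ has geometric isotropy contained in $\{K\}$, so
its categorical and geometric fixed points agree. For (b), the tom Dieck
splitting writes $\pi_0^K$ of a suspension spectrum as a sum over the subgroups
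$L$ of finite index in $K$. The summand for $L=K$ maps isomorphically to
$\pi_0\Phi^K$. The others consist of transfers from proper subgroups of finite
index, and are killed by both $e_K$ and $\Phi^K$. Since $\Phi^Ke_K=1$, the
result follows.
\end{proof}

\begin{lemma}\label{lem:build}
Let $A$ be a set of subgroups of $G$ closed under passage to cotoral subgroups,
and let $Y\lra L_AY$ be the localization killing $\sigma_K$ for $K\in A$. Then
$\gI(L_AY)=\gI(Y)\setminus A$. In particular, a finite spectrum $Y$ lies in
$\thick(\sigma_K\st K\in\gI(Y))$.
\end{lemma}

\begin{proof}
The fibre of $Y\lra L_AY$ has isotropy in $A$, so it suffices to show that
$\gI(L_AY)$ misses $A$. If not, choose $K\in A\cap\gI(L_AY)$ of least dimension.
Lemma \ref{lem:basicmaps}(a) gives $\pi_*\Phi^KL_AY=[\sigma_K,L_AY]^G_*=0$, a
contradiction. For the last statement take $A=\gI(Y)$, so that $L_AY\simeq0$.
\end{proof}

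\section{Maximal isotropy}\label{sec:top}
We now prove Theorem \ref{thm:top} and draw the consequences for $\cN$-ideals.
The last step of the proof is the minimality of free spectra, as in
\cite{spcG}.

By a {\em Borel $C$-spectrum} we mean a spectrum with an action of $C$, that is,
a functor on $BC$. If $C$ is a torus and $\alpha$ is a non-trivial character, the
Thom isomorphism gives an equivalence $S^\alpha\simeq S^2$ of Borel spectra.
Hence $(C/\ker\alpha)_+$, which is the fibre of $S^0\lra S^\alpha$, lies in the
thick subcategory of Borel spectra generated by $S^0$. So does $C_+$, being a
smash product of such orbits.

\begin{proof}[Proof of Theorem \ref{thm:top}]
By Lemma \ref{lem:build} it suffices to show $\sigma_K\in\cC$ for $K\in\gI(Y)$.
By induction on dimension we may assume that $\sigma_H\in\cC$ for all $H$ in
$A=\Lct(K)\setminus\{K\}$. Write $L=L_A$. Then a spectrum $Z$ lies in
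$\loc(\cC)$ if and only if $LZ$ does.

Choose $X\in\cC$ with $K$ maximal in $\gI(X)$. By Lemma \ref{lem:build}, $LX$
lies in the thick subcategory generated by $L\sigma_K$ and the $L\sigma_H$ with
$H\in\gI(X)$, $H\neq K$. For such $H$ we have $K\not\in\Lct(H)$, while
$\gI(L\sigma_K)=\{K\}$. Hence
$$[L\sigma_H,L\sigma_K]^G_*=\pi^G_*(D\sigma_H\sm L\sigma_K)=0,\qquad
[L\sigma_K,L\sigma_H]^G_*=\pi_*\Phi^K\sigma_H=0,$$
the second by Lemma \ref{lem:basicmaps}(a). Thus $LX\simeq X'\vee X''$, where
$X'\in\thick(L\sigma_K)$ and $X''$ is built from the $L\sigma_H$. In particular
$X'\in\loc(\cC)$ and $\Phi^KX'\simeq_1\Phi^KX\not\simeq_10$.

Let $C=G/K$, and view $\Phi^K$ as a functor to Borel $C$-spectra. It takes
$L\sigma_K$ to $C_+$, and by Lemma \ref{lem:basicmaps}(a) it is bijective on
graded endomorphisms of this object. It therefore gives an equivalence
$\thick(L\sigma_K)\simeq\thick(C_+)$. Since $C_+\in\thick(S^0)$, we have
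$C_+\sm\Phi^KX'\in\thick(\Phi^KX')$, and this is a non-zero wedge of suspensions
of $C_+$. It follows that $L\sigma_K\in\thick(X')$. Hence
$\sigma_K\in\loc(\cC)$, and so $\sigma_K\in\cC$.
\end{proof}

\begin{cor}\label{cor:ideal}
A thick subcategory $\cC$ is a tensor ideal if and only if every $K\in\gI(\cC)$
is maximal in $\gI(X)$ for some $X\in\cC$. In that case
$\cC=\{Y\st\gI(Y)\subseteq\gI(\cC)\}$.
\end{cor}

\begin{proof}
If $K\in\gI(X)$ then $K$ is maximal in $\gI(\sigma_K\sm X)$, so ideals satisfy
the condition. The rest is Theorem \ref{thm:top}.
\end{proof}

Let $\DN$ be the ideal of finite spectra with geometric isotropy in $\cN$. Every
thick subcategory containing $\DN$ is an $\cN$-ideal.

\begin{cor}\label{cor:reduce}
Let $\cC$ be an $\cN$-ideal. If $G\not\in\gI(\cC)$ then
$\cC=\{Y\st\gI(Y)\subseteq\gI(\cC)\}$. If $G\in\gI(\cC)$ then
$\cC\supseteq\DN$.
\end{cor}

\begin{proof}
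If $X\in\cC$ and $L\in\cN\cap\gI(X)$, then $\sigma_L\sm X$ lies in $\cC$ and has
$L$ maximal in its isotropy. If $G\not\in\gI(\cC)$, subgroups of codimension $1$
are maximal whenever they occur, so Corollary \ref{cor:ideal} applies. If
$G\in\gI(X)$ then $\gI(X)$ contains every subgroup, and Theorem \ref{thm:top}
applies to every $Y\in\DN$.
\end{proof}

\section{The abelian model in codimension one}\label{sec:model}
It remains to classify the thick subcategories containing $\DN$. In this section
we translate that problem into an abelian category.

\subsection{Definition of the category}
Let $c$ have degree $-2$. For $\cJ\subseteq\cK$, an object of $\cA(\cJ)$ consists
of a finite dimensional graded vector space $V$ and, for each $K\in\cJ$, a
finitely generated graded $\Q[c]$-module $N_K$ with a module map
$$\beta_K:N_K\lra\Q[c,c^{-1}]\tensor V.$$
We require that each $\beta_K$ becomes an isomorphism when $c$ is inverted, and
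that all but finitely many $\beta_K$ map $N_K$ isomorphically onto
$\Q[c]\tensor V$. A morphism is a linear map $\phi:V\lra V'$ together with module
maps $\theta_K:N_K\lra N_K'$, all of degree $0$, such that
$\beta'_K\theta_K=(1\tensor\phi)\beta_K$. This is an abelian category, with
kernels and cokernels formed componentwise.

An object is {\em torsion} if $V=0$, and {\em torsion free} if every $\beta_K$ is
injective. Every object is the sum of a torsion object and a torsion free one. It
is also the sum of its even and odd parts. A torsion object is a finite sum of
suspensions of modules $\Q[c]/c^n$, each placed at a single $K$, and we write
$\Q_K$ for the one with $n=1$. For a finitely supported function $w:\cJ\lra\Z$,
let $\cO(w)$ be the object with $V=\Q$ and $N_K=c^{-w(K)}\Q[c]$.

A {\em wide} subcategory is a full subcategory, containing $0$, which is closed
under kernels, cokernels, extensions and $\Sigma^{\pm1}$. It is then closed under
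retracts.

\subsection{Connection with topology}
For $K\in\cK$ write $C=G/K$, and identify $H^*(BC)$ with $\Q[c]$ using a faithful
character. For a $G$-spectrum $X$ put
$$V(X)=\pi_*\Phi^GX,\qquad N_K(X)=\pi_*\big((\Phi^KX)^{hC}\big).$$
If $X$ is finite, $N_K(X)$ is the Borel cohomology of $\Phi^KDX$.

The functor $\Phi^K$ identifies $G$-spectra whose isotropy groups contain $K$
with $C$-spectra \cite[II.9]{LMS}. Let $\hat X_K$ correspond to
$F(EC_+,\Phi^KX)$. There is a natural map $X\lra\hat X_K$, which is a
non-equivariant equivalence on $\Phi^K$. Rational cofree spectra for a finite
group are free, so $\gI(\hat X_K)\subseteq\{K,G\}$. The Thom isomorphism gives
$$\pi^G_*(\hat X_K)=N_K(X),\qquad \pi_*\Phi^G\hat X_K=N_K(X)[1/c].$$
We thus have a natural multiplicative map
$\Q[c,c^{-1}]\tensor V(X)\lra N_K(X)[1/c]$. For finite $X$ it is an isomorphism,
as one checks on orbits; this is the Localization Theorem. Its inverse defines
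$\beta_K$, and we write $H(X)=(V(X),N_K(X),\beta_K)$.

\begin{lemma}\label{lem:H}
The functor $H$ is a homological functor $\mcD\lra\cA(\cK)$, and $H(X)=0$ if and
only if $X\in\DN$. For finite $X$ and $Y$ the map
$$N_K(DX\sm Y)\lra\Hom_{\Q[c]}(N_K(X),N_K(Y))$$
is surjective.
\end{lemma}

\begin{proof}
As a Borel $C$-spectrum, $\Phi^KX$ lies in $\thick(S^0)$, since each orbit of the
circle $C$ does. Homotopy fixed points identify $\thick(S^0)$ with the category
of perfect modules over $C^*(BC)$. Hence $N_K(X)$ is finitely generated, and it
vanishes only if $\Phi^KX\simeq_10$. Surjectivity is the universal coefficient
theorem over the graded principal ideal domain $\Q[c]$.

It remains to check the condition at almost all $K$. The spectrum $X$ is a retract
of $S^{-W}\sm\Sigma^\infty P$ for a representation $W$ and a finite $G$-CW-complex
$P$ \cite[I.4.7]{LMS}. A proper subgroup contains only finitely many members of
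$\cK$, so $W^K=W^G$ and $P^K=P^G$ for almost all $K$. For such $K$ the
$C$-spectrum $\Phi^K(S^{-W}\sm P)$ is inflated from the trivial group, and
$\beta_K$ is an isomorphism onto $\Q[c]\tensor V$. This property passes to
retracts.
\end{proof}

For $K\in\cK$, the object $H(\sigma_K)$ is a suspension of $\Q_K$. If $W$ is a
virtual complex representation, the Euler class of a non-trivial character of $C$
is a non-zero multiple of $c$, and so
\begin{equation}\label{eq:sphere}
H(S^W)\cong\Sigma^{2\dim W^G}\cO(w),\qquad w(K)=\dim W^K-\dim W^G,
\end{equation}
where dimensions are complex.

\subsection{Realization}
The functor $H$ factors through $\mcD/\DN$, where it reflects isomorphisms. The
morphisms in this quotient are the groups $[X,\tilde E\cN\sm Y]^G$.

\begin{prop}\label{prop:full}
The functor $H:\mcD/\DN\lra\cA(\cK)$ is full.
\end{prop}

\begin{proof}
Suppose $(\phi,\theta_K):H(X)\lra H(Y)$ is a morphism. Put $Z=DX\sm Y$ and
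$\bar Z=\tilde E\cN\sm Z$. Then $\phi\in V(Z)_0$, and by Lemma \ref{lem:H} each
$\theta_K$ lifts to an element $n_K\in N_K(Z)_0$. Since $(\phi,\theta_K)$ is a
morphism, $\beta_K(n_K)=1\tensor\phi$. We must find an element of
$\pi_0^G(\bar Z)$ mapping to $\phi$ and to every $n_K$.

Let $Z_K=E\cP_+\sm\hat Z_K$, which has isotropy contained in $\{K\}$. The maps
$Z\lra\hat Z_K$ factor through $\bar Z$, giving
$$E\cP_+\sm\bar Z\lra\prod_{K\in\cK}Z_K\longleftarrow\bigvee_{K\in\cK}Z_K.$$
After restriction to a proper subgroup only finitely many $Z_K$ are non-zero, and
geometric fixed points show that both maps become equivalences. Smashing with
$E\cP_+$, we obtain $E\cP_+\sm\bar Z\simeq\bigvee_KZ_K$. The cofibre sequence
$E\cP_+\lra S^0\lra\tilde E\cP$ now gives, for each $K$, a commutative diagram with
exact rows
$$\begin{array}{ccccccc}
\bigoplus_L\pi_0^GZ_L&\lra&\pi_0^G\bar Z&\lra&V(Z)_0&\lra&\bigoplus_L\pi_{-1}^GZ_L\\
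\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\pi_0^GZ_K&\lra&N_K(Z)_0&\lra&N_K(Z)[1/c]_0&\lra&\pi_{-1}^GZ_K
\end{array}$$
in which the outer verticals are projections. Since $1\tensor\phi$ comes from
$n_K$, every component of the boundary of $\phi$ is zero. So $\phi$ lifts to some
$f\in\pi_0^G\bar Z$. If $f_K\in N_K(Z)$ is the image of $f$, then $n_K-f_K$ is
$c$-power torsion, and so comes from some $t_K\in\pi_0^GZ_K$. For almost all $K$
the module $N_K(Z)$ is torsion free, and we take $t_K=0$. Then $f+\sum_Kt_K$ is the
required element.
\end{proof}

In particular, if $H(X)\cong H(Y)$ then $X\cong Y$ in $\mcD/\DN$.

\begin{prop}\label{prop:surj}
Every object of $\cA(\cK)$ is isomorphic to $H(X)$ for a finite spectrum $X$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:full}, the realizable objects are closed under kernels of
epimorphisms and cokernels of monomorphisms. They include the suspensions of the
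$\Q_K$, so a subobject of finite colength in a realizable object is realizable.

A torsion free object embeds with finite colength in $V\tensor\cO(w)$ for any
sufficiently large $w$. By (\ref{eq:sphere}) we may take $\cO(w)=H(S^W)$, where
$W$ is a large multiple of a sum of characters whose kernels are the finitely many
exceptional $K$. Thus torsion free objects are realizable. Finally, $\Q[c]/c^n$
at $K$ is the cokernel of a monomorphism between torsion free objects.
\end{proof}

\begin{thm}\label{thm:wide}
The assignment $\cW\mapsto\{X\st H(X)\in\cW\}$ is a bijection from the wide
subcategories of $\cA(\cK)$ to the thick subcategories of $\mcD$ containing $\DN$.
\end{thm}

\begin{proof}
The subcategory described is thick by the long exact sequence, and it determines
$\cW$ by Proposition \ref{prop:surj}. Conversely, suppose $\cC\supseteq\DN$ is
thick, and let $\cW$ consist of the objects isomorphic to $H(X)$ for some
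$X\in\cC$. Since $H(X)$ determines $X$ in $\mcD/\DN$, we have
$\cC=\{X\st H(X)\in\cW\}$. We must show that $\cW$ is wide.

Propositions \ref{prop:full} and \ref{prop:surj} show that direct sum
decompositions and short exact sequences are realized in $\mcD/\DN$. So $\cW$ is
closed under retracts and extensions. Let $f$ be a map in $\cW$. Treating the even
and odd parts separately, we may assume its source and target are even. Realize
$f$. The homology of the cofibre then has even part $\coker f$ and odd part
$\Sigma\ker f$, so both lie in $\cW$.
\end{proof}

\section{Wide subcategories and bricks}\label{sec:bricks}
We classify wide subcategories by first removing the torsion and then finding the
simple objects.

\subsection{Removing torsion}
For $\cS\subseteq\cJ$ let $\pi_{\cS}:\cA(\cJ)\lra\cA(\cJ\setminus\cS)$ forget the
modules $N_K$ with $K\in\cS$.

\begin{lemma}\label{lem:torsion}
(a) If a wide subcategory of $\cA(\cJ)$ contains an object for which $N_K$ has
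non-zero torsion, then it contains $\Q_K$.

(b) Taking inverse images under $\pi_\cS$ is an order preserving bijection from the
wide subcategories of $\cA(\cJ\setminus\cS)$ to the wide subcategories of
$\cA(\cJ)$ containing $\Q_K$ for all $K\in\cS$.
\end{lemma}

\begin{proof}
In (a) some suspension of $\Q[c]/c^n$ at $K$ is a retract of the object, and
$\Q_K$ is the cokernel of multiplication by $c$ on $\Q[c]/c^n$.

For (b), the exact functor $\pi=\pi_\cS$ has an exact section $\iota$, which
inserts $\Q[c]\tensor V$ at each $K\in\cS$. It suffices to show that if a wide
subcategory $\cW$ contains the $\Q_K$ with $K\in\cS$, then $A\in\cW$ if and only
if $\iota\pi A\in\cW$; the inverse bijection is then $\cW\mapsto\iota^{-1}\cW$.
Let $A'$ be the quotient of $A$ by its torsion at $\cS$. Let $A''$ be obtained from
$A$ by replacing $N_K$ with $\beta_K(N_K)\cap(\Q[c]\tensor V)$ for $K\in\cS$. In
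$$A\lra A'\longleftarrow A''\lra\iota\pi A$$
all kernels and cokernels are torsion objects supported on $\cS$, and these lie in
$\cW$.
\end{proof}

\subsection{The classification}
Even torsion free objects of $\cA(\cJ)$ are the same thing as $\cJ$-filtered
spaces. Indeed, setting $c=1$ identifies each even graded piece of
$\Q[c,c^{-1}]\tensor V$ with the total space of $V$. We halve the grading of $V$
and let $F_K^i$ be the image of $(N_K)_{2i}$. The module $\Q[c]\tensor V$ gives
the standard filtration, and morphisms $\Sigma^{2n}A\lra A'$ are the maps of
degree $n$. We make this identification from now on.

\begin{thm}\label{thm:bricks}
The wide subcategories of $\cA(\cK)$ correspond bijectively to pairs $(\cS,\fB)$,
with $\cS\subseteq\cK$ and $\fB$ a possibly empty semibrick of
$(\cK\setminus\cS)$-filtered spaces. The subcategory for $(\cS,\fB)$ consists of
the objects $A$ such that $\pi_\cS A$ has a finite filtration whose subquotients
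are suspensions of members of $\fB$.
\end{thm}

\begin{proof}
Given $\cW$, let $\cS=\{K\st\Q_K\in\cW\}$. By Lemma \ref{lem:torsion}, the wide
subcategories with a given $\cS$ correspond to the wide subcategories $\cW'$ of
$\cA(\cK\setminus\cS)$ consisting of torsion free objects.

On such a $\cW'$ the function $\dim V$ is additive, and positive on non-zero
objects. So every object has finite length in the abelian category $\cW'$, and
$\cW'$ is the closure of its simple objects under extensions. Each simple object
is even or odd, and by Schur's lemma the even ones form a semibrick.

For the converse we use Ringel's theorem \cite[1.2]{Ringel}. It states that if a
set of objects in an abelian category have division rings as endomorphism rings,
and there are no non-zero maps between distinct members, then their closure under
extensions is closed under kernels and cokernels and has the given objects as its
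simple objects. Apply this to all suspensions of the members of a semibrick. The
resulting wide subcategory is torsion free, since extensions of torsion free
objects are torsion free.
\end{proof}

\subsection{Computing the invariants}
For a finite spectrum $X$, let $(\cS(X),\fB(X))$ be the pair corresponding to the
wide subcategory generated by $H(X)$. Note that $H(X)$ is specified by finitely
many rational matrices.

\begin{prop}\label{prop:algorithm}
The sets $\cS(X)$ and $\fB(X)$ are finite. Given $H(X)$ and $H(Y)$, one can decide
whether $(\cS(X),\fB(X))=(\cS(Y),\fB(Y))$.
\end{prop}

\begin{proof}
Start with $\cS=\emptyset$ and $A=H(X)$, and alternate the following steps.
\begin{enumerate}
\item Add to $\cS$ the finitely many $K$ at which $A$ has torsion, and forget the
corresponding modules. Now $A$ is a torsion free object of $\cA(\cK\setminus\cS)$.
\item Compute the graded algebra $E=\bigoplus_n\Hom(\Sigma^nA,A)$, which acts
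faithfully on $V$. Its radical is the kernel of the trace form, and is a graded
ideal. If the radical is zero, stop. Otherwise choose a non-zero homogeneous $f$
in its last non-zero power, so that $f^2=0$, and replace $A$ by
$\im f\oplus(\ker f/\im f)$.
\end{enumerate}
Throughout, the wide subcategory generated by $H(X)$ is the inverse image under
$\pi_\cS$ of the one generated by $A$. For Step 1 this is Lemma \ref{lem:torsion}.
For Step 2 it holds because $A/\ker f$ is a suspension of $\im f$. Step 2 lowers
$\dim V$, so the process stops.

At the end $E$ is semisimple. Write $A$ as a sum of indecomposables, and let $f$
be a non-zero map from a suspension of one summand to another summand, possibly
the same. By semisimplicity $f=fgf$ for some homogeneous $g$ in the opposite
direction. Then $fg$ and $gf$ are non-zero idempotents of degree $0$ on
indecomposable objects, so $f$ is an isomorphism. Thus $A$ is a sum of suspensions
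of the members of a finite semibrick. By Theorem \ref{thm:bricks} this semibrick
is $\fB(X)$, and $\cS=\cS(X)$.

Finally, suppose $X$ and $Y$ give the same $\cS$, with outputs $A$ and $A'$. Their
semibricks agree exactly when the identity of each of $A$ and $A'$ is a sum of
composites through suspensions of the other. This is again a linear problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is in Corollary \ref{cor:reduce}. By the same corollary, the remaining
$\cN$-ideals are the thick subcategories $\cC\supseteq\DN$ with $G\in\gI(\cC)$.
Theorems \ref{thm:wide} and \ref{thm:bricks} classify these, and the condition
$G\in\gI(\cC)$ says that $\fB$ is non-empty. By Corollary \ref{cor:ideal} the only
tensor ideal among them is $\mcD$, which is the only case with $\cS=\cK$. This
proves (ii).

For (iii), the $\cN$-ideal generated by $X$ has isotropy $\gI(X)$, and together
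with $\DN$ it generates the subcategory corresponding to $(\cS(X),\fB(X))$. So it
determines the three invariants. They determine it by (i) and (ii), and
Proposition \ref{prop:algorithm} computes them.
\end{proof}

Membership is decided in the same way, by comparing $X$ with $X\vee Y$.

\begin{remark}\label{rem:families}
Let $\cF\supseteq\cN$. The subcategory corresponding to $(\cS,\fB)$, with $\fB$
non-empty, is an $\cF$-ideal if and only if $\cS\supseteq\cF\cap\cK$. Indeed, for
$K\in\cK$ the object $H(G/K_+\sm X)$ is torsion and supported on subgroups of $K$,
and it is non-zero at $K$ whenever $G\in\gI(X)$.
\end{remark}

\section{Examples}\label{sec:examples}
We make the classification explicit in three cases.

\subsection{Representation spheres}
\begin{prop}\label{prop:spheres}
Let $\cF\supseteq\cN$, and let $W_0,\ldots,W_n$ be virtual complex representations,
with functions $w_0,\ldots,w_n$ as in (\ref{eq:sphere}). Start with
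$\cS=\cF\cap\cK$. As long as there are $i,j\geq1$ such that the restrictions of
$w_i$ and $w_j$ to $\cK\setminus\cS$ are unequal and satisfy $w_i\leq w_j$, add to
$\cS$ the subgroups where they differ.

This process stops, and $S^{W_0}$ lies in the $\cF$-ideal generated by
$S^{W_1},\ldots,S^{W_n}$ if and only if $w_0$ agrees outside the final $\cS$ with
one of $w_1,\ldots,w_n$.
\end{prop}

\begin{proof}
The $w_i$ have finite support, so the process stops. There is a non-zero map from a
suspension of $\cO(w)$ to $\cO(w')$ if and only if $w\leq w'$. It then has degree
$0$, and its cokernel is non-zero exactly where $w\neq w'$. So each addition to
$\cS$ is forced by Lemma \ref{lem:torsion}, and at the end the objects
$\pi_\cS\cO(w_i)$, $i\geq 1$, form a semibrick. An object with $\dim V=1$ is an
iterated extension of their suspensions only if it is one of them.
\end{proof}

For instance, if $G=T$ then $\thick(S^{z^2},S^{z^3})$ contains no other complex
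representation sphere up to suspension, and no non-zero spectrum with finite
isotropy.

\subsection{Semifree spectra}
For $G=T$, the spectra with isotropy in $\{1,T\}$ are the local objects for $L_A$
with $A=\cK\setminus\{1\}$. Thick subcategories of small semifree spectra therefore
correspond to the pairs with $\cS\supseteq\cK\setminus\{1\}$. They are the zero
category, the free spectra, the whole category, and one subcategory for each
non-empty semibrick of graded vector spaces with a single filtration. This answers
the question left open in \cite[Section 8]{spctq}.

\subsection{Subspace problems}\label{subsec:wild}
Choose distinct $K_1,\ldots,K_m\in\cK$. A vector space $V$ with subspaces
$U_1,\ldots,U_m$ gives a $\cK$-filtered space concentrated in degree $0$, with
$F^0_{K_i}=V$, $F^1_{K_i}=U_i$, $F^2_{K_i}=0$ and standard filtrations elsewhere.
The maps between these objects are exactly the maps of subspace systems. Thus
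distinct bricks of the $m$-subspace problem give distinct thick subcategories, and
for $m\geq5$ that problem is wild. In particular, for the circle no invariant
coarser than $\fB$ could serve.

\section{Configurations of points and lines}\label{sec:config}
This section is purely algebraic. It adapts the Dowling geometries of \cite{KPY,
KY} to an arbitrary additive category.

\begin{defn}
A {\em configuration} consists of finite sets of points and lines, an incidence
relation $x\in\ell$, three distinct points $e_1,e_2,e_3$, and a set of {\em marked}
triples $(\ell;x,y)$ in which $x$ and $y$ are distinct points on $\ell$.

A {\em realization} in an additive category consists of an object $B$, maps
$B_x\lra B$ and $B_\ell\lra B$ for all points and lines, and maps $B_x\lra B_\ell$
over $B$ whenever $x\in\ell$. We require that
$$B_{e_1}\oplus B_{e_2}\oplus B_{e_3}\lra B\qquad\mbox{and}\qquad
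B_x\oplus B_y\lra B_\ell$$
are isomorphisms, the second for every marked triple $(\ell;x,y)$.
\end{defn}

\begin{prop}\label{prop:config}
From a finitely presented monoid $M_0$ and words $u,v$ one can effectively construct
a configuration with the following properties.

(a) If $u=v$ in $M_0$, then $B=0$ in every realization in every additive category.

(b) If $u\neq v$ in $M_0$, there is a realization by subspaces of a non-zero
rational vector space $B$.
\end{prop}

\begin{proof}
Let $M$ be obtained from $M_0$ by freely adjoining generators $a$ and $b$. By
introducing names for subwords, we may present $M$ with a finite set of generators,
including a symbol $1$ for the identity, and a finite set $R$ of triples $(g,h,k)$
standing for relations $hg=k$. We arrange that there are distinct generators $s$
and $t$ representing $aub$ and $avb$, and that $R$ contains $(g,1,g)$ and $(1,g,g)$
for each generator $g$.

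The points are $e_1,e_2,e_3$ and symbols $g_{ij}$, for each generator $g$ and each
$ij\in\{12,23,13\}$. There is a line $\ell_{ij}$ containing $e_i$, $e_j$ and all the
$g_{ij}$. For each $\rho=(g,h,k)\in R$ there is a line $\ell_\rho$ containing
$g_{12}$, $h_{23}$ and $k_{13}$. The marked triples are
$$(\ell_{ij};e_i,e_j),\quad(\ell_{ij};g_{ij},e_j),\quad(\ell_{ij};1_{ij},e_i),\quad
(\ell_\rho;g_{12},h_{23}),\quad(\ell_{12};s_{12},t_{12}).$$

(a) Given a realization, write $A_i=B_{e_i}$. Then $B=A_1\oplus A_2\oplus A_3$, and
$B_{\ell_{ij}}=A_i\oplus A_j$ compatibly with the map to $B$. The second kind of
marked triple shows that the component $B_{g_{ij}}\lra A_i$ is an isomorphism. Using
it as an identification, the map $B_{g_{ij}}\lra A_i\oplus A_j$ becomes
$(1,-\phi_{ij}(g))$ for some $\phi_{ij}(g):A_i\lra A_j$. The third kind shows that
$\phi_{ij}(1)$ is invertible.

For $\rho=(g,h,k)$, the map $B_{k_{13}}\lra B$ factors through
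$B_{\ell_\rho}=B_{g_{12}}\oplus B_{h_{23}}$. So there are maps $\alpha,\beta$ with
$$(1,0,-\phi_{13}(k))=(1,-\phi_{12}(g),0)\,\alpha+(0,1,-\phi_{23}(h))\,\beta.$$
The first two coordinates give $\alpha=1$ and $\beta=\phi_{12}(g)$, and the third
gives
$$\phi_{13}(k)=\phi_{23}(h)\phi_{12}(g).$$
In particular $\phi_{13}(1)=\phi_{23}(1)\phi_{12}(1)$, so we may identify the three
objects $A_i$ in such a way that each $\phi_{ij}(1)$ is the identity. The triples
$(g,1,g)$ and $(1,g,g)$ then show that $\phi_{ij}(g)$ is independent of $ij$. We
therefore have an action $\phi$ of $M$ on $A_1$. The last marked triple says that
$$\begin{pmatrix}1&1\\-\phi(s)&-\phi(t)\end{pmatrix}$$
is invertible, and hence so is $\phi(s)-\phi(t)$. If $u=v$ this map is zero, so
$A_1=0$ and $B=0$.

(b) Let $U$ be the direct sum of countably many copies of $\Q[M_0]$. It has
countably infinite dimension, and since $u\neq v$ the operator $u-v$ has infinite
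rank on $U$. Choose $b:U\lra U$ so that $(u-v)b$ is injective, and let $a$ be a left
inverse of $(u-v)b$. This makes $U$ an $M$-module on which $s-t$ is the identity.

Let $B=U^3$, with coordinate inclusions $\iota_i$. Put $B_{e_i}=\iota_iU$ and
$B_{g_{ij}}=(\iota_i-\iota_jg)U$, and take
$$B_{\ell_{ij}}=B_{e_i}+B_{e_j},\qquad B_{\ell_\rho}=B_{g_{12}}+B_{h_{23}}.$$
The identity $\iota_1-\iota_3hg=(\iota_1-\iota_2g)+(\iota_2-\iota_3h)g$ shows that
$B_{k_{13}}\subseteq B_{\ell_\rho}$. The remaining conditions are immediate, the last
because $s-t$ is invertible.
\end{proof}

\section{Undecidability in codimension two}\label{sec:undec}
We now build a configuration out of spheres. Until the final proof $G=T\times T$,
and $\boxtimes$ is the external smash product of $T$-spectra.

\subsection{Cells and spheres}
For a prime $p$ let $K_p=\mu_p$, and let $K_1=T$. Thus $\pi_0(K_a)$ has order $a$ in
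all cases. Write $\tau_a$ for the basic $T$-cell $\sigma_{K_a}$, so that
$\tau_1=S^0$. Let $\eps:\tau_p\lra S^0$ be the restriction of the projection
$T/\mu_{p+}\lra S^0$. For a finite set $D$ of primes, define $S_D$ by the cofibre
sequence
$$\bigvee_{p\in D}\tau_p\stackrel{\eps}\lra S^0\lra S_D.$$
For $p\not\in D$ the octahedral axiom gives a cofibre sequence
\begin{equation}\label{eq:add}
S_D\lra S_{D\cup\{p\}}\lra\Sigma\tau_p.
\end{equation}

\begin{lemma}\label{lem:SD}
The spectrum $S_D$ is the sphere of the virtual representation
$\sum_{p\in D}(z^p-z)$.
\end{lemma}

\begin{proof}
We have $\gI(\tau_p)=\{\mu_p\}$. For $K=\mu_p$ with $p\in D$, the spectrum
$\Phi^KS_D$ is the cofibre of $T/K_+\lra S^0$, which is the sphere of a faithful
character of $T/K$. For the other finite $K$, the map $S^0\lra S_D$ is a
non-equivariant equivalence on $\Phi^K$. Hence $H(S_D)=\cO(w)$, where $w$ is the
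characteristic function of $\{\mu_p\st p\in D\}$. By (\ref{eq:sphere}) the stated
sphere has the same homology. For the circle $\DN=0$, so Proposition
\ref{prop:full} gives the equivalence.
\end{proof}

\subsection{Coefficient systems}
Let $P$ and $Q$ be disjoint finite sets of primes. In what follows
$a\in P\cup\{1\}$ and $b\in Q\cup\{1\}$. Since $a$ and $b$ are coprime,
$\tau_a\boxtimes\tau_b$ is the basic cell for $K_a\times K_b$. We call a map between
these cells {\em standard} if it is an external product of identities and maps
$\eps$.

The next lemma is a form of the relation between rational Mackey functors and the
cotoral order \cite{ratmack}. We allow a larger ambient group for use in Section
\ref{sec:beyond}.

\begin{lemma}\label{lem:bredon}
Let $\Gamma$ be a compact Lie group containing $G$. Let $B$ be a rational vector
space with subspaces $B_p$ for $p\in P\cup Q$, and put $B_1=B$. There is a
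$\Gamma$-spectrum $Z$ such that
$$[\tau_a\boxtimes\tau_b,Z]^G_*=\Hom_\Q(B_a\cap B_b,\Q),$$
concentrated in degree $0$, and such that standard maps induce restriction of linear
forms.
\end{lemma}

\begin{proof}
Let $\sigma_{a,b}=\Gamma_+\sm_G(\tau_a\boxtimes\tau_b)$, the basic $\Gamma$-cell for
$K_a\times K_b$. Let $\cE$ be the full subcategory of the homotopy category of
$\Gamma$-spectra on these objects. By Lemma \ref{lem:basicmaps}(b), the space
$[\sigma_{a,b},S^0]^\Gamma_0$ is one dimensional. It is spanned by the adjoint
$\eps_{a,b}$ of the standard map to $S^0$, which is non-zero on $\pi_0$ of the
geometric $K_a\times K_b$-fixed points. For $f:\sigma_{a,b}\lra\sigma_{a',b'}$ define
$\deg f\in\Q$ by
$$\eps_{a',b'}\circ f=(\deg f)\,\eps_{a,b}.$$
The degree is linear and multiplicative, and maps induced from standard maps have
degree $1$.

If $f\neq0$, Lemma \ref{lem:basicmaps}(b) shows that
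$K_a\times K_b\in\gI(\sigma_{a',b'})$. So $K_a\times K_b$ is conjugate to a cotoral
subgroup of $K_{a'}\times K_{b'}$. A cotoral inclusion is surjective on $\pi_0$, so
$a'b'$ divides $ab$. Since $P$ and $Q$ are disjoint, $a'\in\{1,a\}$ and
$b'\in\{1,b\}$, and therefore $B_a\cap B_b\subseteq B_{a'}\cap B_{b'}$. We may thus
define an additive contravariant functor $m$ on $\cE$ by
$$m(\sigma_{a,b})=\Hom_\Q(B_a\cap B_b,\Q),\qquad
m(f)=(\deg f)\cdot\mbox{restriction},$$
with $m(0)=0$.

For $Y$ a retract of an orbit $\Gamma/L_+$, let $\tilde m(Y)$ be the space of natural
transformations from $[\,\cdot\,,Y]^\Gamma_0$ to $m$, as functors on $\cE$. By the
Yoneda lemma $\tilde m$ extends $m$. On orbits it is a rational Mackey functor, that
is, an additive contravariant functor on the stable orbit category. By \cite{LMM},
every Mackey functor for a compact Lie group is $\pi_0$ of a $\Gamma$-spectrum whose
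other homotopy groups vanish. Take $Z$ to be this Eilenberg--Mac Lane spectrum for
$\tilde m$. Passing to retracts, $[\sigma_{a,b},Z]^\Gamma_*=m(\sigma_{a,b})$ naturally
on $\cE$, and the lemma follows by adjunction.
\end{proof}

\subsection{The spheres of a configuration}
Fix a configuration. Label its lines and points by distinct primes, and choose two
further primes $p$ and $q$. Let $P$ consist of $p$ and the labels of the lines, and
let $Q$ consist of $q$ and the labels of the points. We identify points and lines
with their labels, and write $S_{x,y}$ for $S_{\{x,y\}}$ and so on. Let $\mcL$ be the
following finite list of $G$-spectra.
\begin{enumerate}
\item For each incidence $x\in\ell$, the spectra $S_\ell\boxtimes S_q$ and
$S_\ell\boxtimes S_{q,x}$.
\item For each marked triple $(\ell;x,y)$, the spectra $S_p\boxtimes S_{x,y}$ and
$S_{p,\ell}\boxtimes S_{x,y}$.
\item The spectrum $S^0\boxtimes S_{e_1,e_2,e_3}$.
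\end{enumerate}
By Lemma \ref{lem:SD} they are all spheres of virtual representations. By
(\ref{eq:add}), $\thick(\mcL)$ is also generated by the following spectra, with the
same ranges of indices:
\begin{equation}\label{eq:gens}
S_\ell\boxtimes S_q,\quad S_\ell\boxtimes\tau_x,\quad S_p\boxtimes S_{x,y},\quad
\tau_\ell\boxtimes S_{x,y},\quad S^0\boxtimes S_{e_1,e_2,e_3}.
\end{equation}

\begin{prop}\label{prop:encode}
(a) The configuration has a realization in $\mcD/\thick(\mcL)$ with $B=S^0$.

(b) Suppose the configuration has a realization by subspaces of a non-zero rational
vector space, and let $\Gamma\supseteq G$ be a compact Lie group. Then there is a
$\Gamma$-spectrum $Z$ with $[S^0,Z]^G_*\neq0$ and $[X,Z]^G_*=0$ for all
$X\in\thick(\mcL)$.
\end{prop}

\begin{proof}
(a) Take $B_x=S^0\boxtimes\tau_x$ and $B_\ell=\tau_\ell\boxtimes S^0$, with their
standard maps to $S^0$. If $x\in\ell$, the standard map
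$\tau_\ell\boxtimes\tau_x\lra B_x$ has cofibre $S_\ell\boxtimes\tau_x$, so it is
invertible in the quotient. Composing its inverse with the standard map
$\tau_\ell\boxtimes\tau_x\lra B_\ell$ gives a map $B_x\lra B_\ell$ over $S^0$. The maps
required to be isomorphisms have cofibres $\tau_\ell\boxtimes S_{x,y}$ and
$S^0\boxtimes S_{e_1,e_2,e_3}$, which are zero in the quotient.

(b) Apply Lemma \ref{lem:bredon} to the subspaces $B_\ell$ and $B_x$ of the
realization, with $B_p=B_q=B$. Then $[S^0,Z]^G_*$ is the dual of $B$, so it is
non-zero. Call $X$ acyclic if $[X,Z]^G_*=0$. The acyclic spectra form a thick
subcategory, so it suffices to check the generators (\ref{eq:gens}).

By definition of $S_D$, the spectrum $\tau_a\boxtimes S_D$ is acyclic when the sum of
the inclusions
$$\bigoplus_{b\in D}(B_a\cap B_b)\lra B_a$$
is an isomorphism, and similarly with the factors exchanged. Since $B_q=B$, every
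$\tau_a\boxtimes S_q$ is acyclic. Hence so is $S_\ell\boxtimes S_q$, which is built
from two of them. The same argument applies to $S_p\boxtimes S_{x,y}$. The three
remaining kinds of generator correspond to the maps
$$B_\ell\cap B_x\lra B_x,\qquad
(B_\ell\cap B_x)\oplus(B_\ell\cap B_y)\lra B_\ell,\qquad
B_{e_1}\oplus B_{e_2}\oplus B_{e_3}\lra B,$$
and these are isomorphisms by the definition of a realization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Now $G$ is any torus, and $\cF$ omits a subgroup of codimension at least $2$. Enlarge
this to a subgroup $L$ with $G/L\cong T\times T$. Since $\cF$ is a family, no member of
$\cF$ contains $L$.

Given a finitely presented monoid and words $u,v$, form the configuration of
Proposition \ref{prop:config} and the list $\mcL$. Inflate $\mcL$ from $G/L$ to $G$,
and let $\cC$ be the $\cF$-ideal it generates. We claim that $S^0\in\cC$ if and only if
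$u=v$.

If $u=v$, Propositions \ref{prop:config}(a) and \ref{prop:encode}(a) show that
$S^0\in\thick(\mcL)$ as $G/L$-spectra. This remains true after inflation.

If $u\neq v$, Propositions \ref{prop:config}(b) and \ref{prop:encode}(b), with
$\Gamma=G/L$, provide a $G/L$-spectrum $Z$. Consider the finite $G$-spectra $X$ with
$[\Phi^LX,Z]^{G/L}_*=0$. They form a thick subcategory containing the inflated list but
not $S^0$. This subcategory is an $\cF$-ideal, because $\Phi^L(G/K_+)\simeq0$ for all
$K\in\cF$. Thus $S^0\not\in\cC$, proving the claim.

Finally, let $z_1,z_2$ be the two coordinate characters of $G/L$, and put
$W_0=2z_1+3z_2$. Smashing with the invertible spectrum $S^{W_0}$ permutes the
$\cF$-ideals. Each member of $\mcL$ has the form $S_D\boxtimes S_{D'}$ with $|D|\leq2$
and $|D'|\leq3$. So by Lemma \ref{lem:SD}, its smash product with $S^{W_0}$ is the
sphere of an actual representation $W_i$ of dimension $5$. The $W_i$ are computed
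effectively from the presentation and the words, and $S^{W_0}$ lies in the $\cF$-ideal
generated by the $S^{W_i}$, $i\geq 1$, exactly when $u=v$. By the theorem of Markov and
Post \cite{Post}, no algorithm decides equality of words in finitely presented monoids.
\end{proof}

\section{Beyond tori}\label{sec:beyond}
The obstruction persists in every group containing a torus of rank $2$, although the
thick tensor ideals there are classified by \cite{spcG}.

\begin{cor}
Let $\Gamma$ be a compact Lie group of rank at least $2$, and fix a subgroup
$G\cong T\times T$. No algorithm decides, given virtual complex representations
$W_1,\ldots,W_n$ of $G$, whether
$$\Gamma/G_+\in\thick(\Gamma_+\sm_GS^{W_1},\ldots,\Gamma_+\sm_GS^{W_n}).$$
\end{cor}

\begin{proof}
Use the list $\mcL$ attached to a pair of words $u,v$. If $u=v$ then
$S^0\in\thick(\mcL)$, and we induce up to $\Gamma$. If $u\neq v$, take the
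$\Gamma$-spectrum $Z$ of Proposition \ref{prop:encode}(b). The functor
$[\,\cdot\,,Z]^\Gamma_*$ vanishes on the induced spheres, but not on $\Gamma/G_+$.
\end{proof}

\end{document}
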